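\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\prep}{\operatorname{Prep}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bff}{{\mathbf f}}
\newcommand{\bft}{{\mathbf t}}
\newcommand{\bl}{\boldsymbol{\lambda}}

\begin{document}

\title[Three simultaneously preperiodic points]{An Elementary Proof of Unlikely Intersection for the Family $z^d+az+b$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $d\ge 3$. Ghioca, Hsia and Tucker proved that the parameters $(a,b)$ at which three given distinct complex numbers are all preperiodic for $z^d+az+b$ lie on a plane curve. We give a short proof of their theorem by comparing two determinants and applying the product formula. For algebraic starting points we also obtain an explicit bound for the degree of the curve.
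\end{abstract}

\maketitle


\section{Introduction}
\label{intro}

Problems of \emph{unlikely intersections} ask how often a family can satisfy more arithmetic conditions than it has parameters; see \cite{Zannier} for an account of the subject. In dynamics, the conditions are that certain marked points be preperiodic. The first theorem of this kind was inspired by the work of Masser and Zannier \cite{MZ} on torsion points, and is due to Baker and DeMarco \cite{BD11}: two complex numbers are simultaneously preperiodic for infinitely many of the maps $z^d+t$ only if their $d$-th powers agree. Ghioca, Hsia and Tucker \cite{GHT} proved the following counterpart for two parameters and three points.

\begin{thm}[Ghioca--Hsia--Tucker]
\label{main result}
Fix an integer $d\ge 3$ and three distinct complex numbers $c_1,c_2,c_3$. The pairs $(a,b)\in\C^2$ for which $c_1$, $c_2$ and $c_3$ are all preperiodic under $z\mapsto z^d+az+b$ do not form a Zariski dense subset of $\bA^2$.
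\end{thm}

This set can be infinite: for $d=3$ and the points $0,1,-1$, it contains infinitely many points of the line $b=0$ (see \cite[Section~1]{GHT}).

The proof in \cite{GHT} begins with a theorem on the variation of the canonical height. It then applies the equidistribution theorems of Yuan \cite{Yuan} and Gubler \cite{Gubler}, and concludes with the classification of dynamical relations by Baker and DeMarco \cite{BD13}, which depends on the work of Medvedev and Scanlon \cite{MS}. Ghioca, Hsia and Nguyen \cite{GHN} used the same tools to extend the theorem to any number of parameters, and Ghioca and Shadgar \cite{GS} built on both papers to treat colliding orbits. Very recently, Ji and Xie \cite[Theorem~1.4]{JX} proved the relative dynamical Manin--Mumford conjecture for non-exceptional split maps, which reduces Theorem~\ref{main result} to excluding dynamical relations among the $c_i$. Their proof also uses equidistribution, together with ergodic theory and pluripotential theory.

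In this paper we prove Theorem~\ref{main result} without equidistribution, canonical heights or any classification of dynamical relations. Besides linear algebra, we use only the product formula for number fields and, for transcendental $c_i$, a textbook statement on extending ring homomorphisms.

The paper is arranged as follows. Section~\ref{sec:method} explains the idea and its sources, and states the degree bound that comes out of it (Theorem~\ref{degree bound}). Section~\ref{sec:notation} fixes notation. We prove the degree bound in Section~\ref{sec:bound}, and deduce Theorem~\ref{main result} from it in Section~\ref{sec:proof}.


\section{The method of proof}
\label{sec:method}

Write $\bff(z):=z^d+az+b$. As a polynomial in $a$ and $b$, each iterate $\bff^n(c_i)$ with $n\ge1$ has for its leading form a power of $L_i:=c_ia+b$. So every monomial of degree at most $N$ in $L_1,L_2,L_3$ is the leading form of a product of only $O(\log N)$ iterates. At parameters where the $c_i$ are preperiodic the iterates are uniformly bounded, so these products have size $N^{O(1)}$. Evaluating $\binom{N+2}{2}$ such products at as many parameters gives a determinant of size at most $\exp(O(N^2\log N))$.

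On the other hand, the three forms $L_i$ are linearly dependent, so their monomials supply many bases for the polynomials of degree at most $N$. We write down two bases whose determinants differ by a factor $2^E$ with $E\ge N^3/24$, apart from scalars which cancel when the $c_i$ are permuted cyclically. For large $N$, the height of $2^E$ is too large for a quotient of such determinants. Hence the determinants vanish, and the parameters lie on a curve. The precise result is the following, where $h$ denotes the Weil height.

\begin{thm}
\label{degree bound}
Let $d\ge 3$, let $c_1,c_2,c_3\in\Qbar$ be distinct, and put $\eta:=h\left(c_1,c_2,(c_1-c_2)^{-1}\right)$. Let $N\ge 4$ be an integer such that
\begin{equation}
\label{choice of N}
\frac{N}{\log N}>630\,d\,(1+\eta).
\end{equation}
Then the points $(a,b)\in\bA^2(\Qbar)$ for which each $c_i$ is preperiodic under $z^d+az+b$ lie on a curve of degree at most $N$.
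\end{thm}

We know of no earlier explicit bound for this degree. Since it depends on the $c_i$ only through their height, the complex case follows by specializing to algebraic numbers of bounded height.

Several ingredients come from earlier work. Playing upper bounds for a Vandermonde determinant against its arithmetic goes back to Fekete \cite{Fekete}. Estimating such a determinant by means of products of iterates, indexed by base-$d$ expansions, is a device used by Benedetto \cite{Benedetto} and Baker \cite{Baker} for a single map of the line. Looper \cite{Looper} developed it in higher dimension; see also \cite{LY, Mello}. We use it in parameter space. That a linear relation with three terms can force a gain in height is familiar from the work of Zhang \cite{Zhang} and Zagier \cite{Zagier} on $x+y=1$. The leading forms of the iterates, and the idea of recovering $(a,b)$ from $\bff(c_1)$ and $\bff(c_2)$, already appear in \cite[Sections~4 and~5]{GHT}. Passing from a quantitative bound over $\Qbar$ to a statement over $\C$ by specialization is standard; see for example \cite{Fu}. Our contribution is the comparison of two bases in Lemmas~\ref{two bases} and~\ref{identity}. No result of these papers is assumed below.


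\section{Notation}
\label{sec:notation}

\subsection{Iterates}
We regard $a$ and $b$ as indeterminates. For $\bl\in\bA^2$, we write $\bff_{\bl}$ for the polynomial obtained from $\bff$ by setting $(a,b)=\bl$. A point $c$ is \emph{preperiodic} for $\bff_{\bl}$ if its orbit $\{\bff_{\bl}^n(c):n\ge 0\}$ is finite. We let $\prep(c_1,c_2,c_3)$ be the set of $\bl\in\bA^2(\C)$ for which all three $c_i$ are preperiodic. The \emph{leading form} of a nonzero polynomial in $a,b$ is its homogeneous part of highest degree. Curves may be reducible.

\subsection{Heights}
Let $K$ be a number field. For each place $v$ of $K$, let $|\cdot|_v$ extend one of the usual absolute values of $\Q$, and put $n_v:=[K_v:\Q_v]/[K:\Q]$. The weights $n_v$ of the archimedean places add up to $1$, and the product formula says that $\sum_v n_v\log|x|_v=0$ for $x\in K^*$. The Weil height is
$$h(x_1,\dots,x_s):=\sum_v n_v\log\max\{1,|x_1|_v,\dots,|x_s|_v\};$$
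it does not depend on the field $K$ containing the $x_i$. We put $\epsilon_v:=1$ if $v$ is archimedean, and $\epsilon_v:=0$ otherwise.

\subsection{Determinants}
\label{sec:determinants}
Let $V_N$ be the space of complex polynomials in $a,b$ of total degree at most $N$, and let $M:=\binom{N+2}{2}$ be its dimension. Given points $\bl_1,\dots,\bl_M$ and a list $\cF=(F_1,\dots,F_M)$ of elements of $V_N$, put
$$D(\cF):=\det\bigl(F_r(\bl_s)\bigr)_{1\le r,s\le M}.$$
Applying an $M\times M$ matrix to the list multiplies $D(\cF)$ by the determinant of that matrix. We say that the points are \emph{in general position} if $D(\cF)\neq 0$ for one basis $\cF$ of $V_N$, and hence for every basis. We will use two remarks.
\begin{itemize}
\item[(D1)] A subset of $\bA^2(\C)$ lies on no curve of degree at most $N$ if and only if it contains $M$ points in general position. Indeed, both conditions say that the evaluations at its points span the dual of $V_N$.
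\item[(D2)] If $\cF$ is a basis of homogeneous polynomials, then $D(\cF)$ is unchanged when terms of lower degree are added to each member. Indeed, if the members are ordered by degree, the matrix of this change is unitriangular.
\end{itemize}


\section{Proof of the degree bound}
\label{sec:bound}

Suppose that the conclusion of Theorem~\ref{degree bound} fails for some $N\ge4$. We will show that \eqref{choice of N} fails too. The setup for the section is as follows.
\begin{itemize}
\item Using (D1), we fix algebraic points $\bl_1,\dots,\bl_M\in\prep(c_1,c_2,c_3)$ in general position. All determinants $D(\cF)$ refer to these points.
\item $K$ is a number field containing the $c_i$ and the coordinates of the $\bl_s$. For each place $v$ of $K$, we put
$$H_v:=\max\{1,|c_1|_v,|c_2|_v,|c_1-c_2|_v^{-1}\}\quad\text{and}\quad R_v:=9^{\epsilon_v}H_v^3.$$
\item Reading the index $i$ modulo $3$, we put
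$$L_i:=c_ia+b,\qquad \delta_i:=c_{i+1}-c_{i+2},\qquad u_i:=\delta_iL_i.$$
Then $u_1+u_2+u_3=0$. Since the $c_i$ are distinct, any two of the linear forms $u_i$ are linearly independent.
\end{itemize}

The first two lemmas contain all the dynamics that we need.

\begin{lemma}
\label{orbits}
Let $\bl\in\prep(c_1,c_2,c_3)\cap K^2$. Then $|\bff_{\bl}^n(c_i)|_v\le R_v$ for all $i$, all $n\ge0$ and all places $v$.
\end{lemma}

\begin{proof}
Write $f:=\bff_{\bl}$, and let $\cO$ be the union of the three orbits. It is finite, so we may choose $z\in\cO$ with $\rho:=|z|_v$ maximal. We may assume $\rho>1$. Interpolating the linear polynomial $f(x)-x^d$ at $c_1$ and $c_2$ gives
$$z^d=f(z)-\frac{(z-c_2)\bigl(f(c_1)-c_1^d\bigr)-(z-c_1)\bigl(f(c_2)-c_2^d\bigr)}{c_1-c_2}.$$
The numbers $z,c_1,c_2$ and their images under $f$ lie in $\cO$, and $|c_i^d|_v\le\rho H_v^{d-1}$ for $i=1,2$. So the right side expands into nine terms, each of absolute value at most $H_v^d\rho^2$. Thus $\rho^{d-2}\le 9^{\epsilon_v}H_v^d$, and $\rho\le R_v$ because $d\ge3$.
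\end{proof}

For an integer $e\ge0$ with base-$d$ expansion $e=\sum_k e_kd^k$, we define
$$P_{i,e}:=\prod_{k\ge0}\bigl(\bff^{k+1}(c_i)\bigr)^{e_k}\in K[a,b].$$

\begin{lemma}
\label{products}
The leading form of $P_{i,e}$ is $L_i^e$. If $e\le N$, then $|P_{i,e}(\bl_s)|_v\le R_v^{2d\log N}$ for all $s$ and $v$.
\end{lemma}

\begin{proof}
We have $\bff(c_i)=L_i+c_i^d$. If $G\in K[a,b]$ is nonconstant, then $\bff(G)=G^d+aG+b$ has the same leading form as $G^d$, since $d\ge3$. By induction, $\bff^{k+1}(c_i)$ has leading form $L_i^{d^k}$, which proves the first claim. An integer $e\le N$ has at most $1+\log_dN\le 2\log N$ digits, so $\sum_ke_k\le 2d\log N$. The second claim now follows from Lemma~\ref{orbits}.
\end{proof}

Next we construct the two bases. Let $\cA(X,Y,Z)$ be the list of the $M$ monomials
$$Y^jZ^{n-j}\qquad(0\le j\le n\le N).$$
Let $\cB(X,Y,Z)$ be the list obtained from it by replacing $Y^jZ^{n-j}$ with $X^{2j}Z^{n-2j}$ whenever $2j\le n$. We put
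\begin{equation}
\label{E}
E:=\sum_{n=1}^N\ \sum_{0\le j\le n/2}j\ \ge\ \sum_{n=1}^N\frac{n^2-1}{8}\ =\ \frac{2N^3+3N^2-5N}{48}\ \ge\ \frac{N^3}{24}.
\end{equation}

\begin{lemma}
\label{two bases}
Let $x,y,z$ be pairwise independent linear forms in $a,b$ with $x+y+z=0$. Then
$$D\bigl(\cB(x,y,z)\bigr)=2^E\,D\bigl(\cA(x,y,z)\bigr)\ne0.$$
In particular, both lists are bases of $V_N$.
\end{lemma}

\begin{proof}
As $y$ and $z$ are independent, $\cA(x,y,z)$ is a basis, and so its determinant is nonzero. In $\cB(x,y,z)$, replace each $x^{2j}z^{n-2j}$ with $(x^2-z^2)^jz^{n-2j}$. This is a unitriangular change, so it preserves the determinant. Since $x^2-z^2=y(2z+y)$, we have
$$(x^2-z^2)^jz^{n-2j}=2^jy^jz^{n-j}+\bigl(\text{terms in $y^kz^{n-k}$ with $k>j$}\bigr).$$
Hence the new list is obtained from $\cA(x,y,z)$ by a triangular matrix, whose diagonal entry at $(n,j)$ is $2^j$ if $2j\le n$ and is $1$ otherwise.
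\end{proof}

Let $\cM$ be either $\cA$ or $\cB$. For $i=1,2,3$, let $\cM_i$ be the list in $V_N$ obtained from $\cM$ by the replacement
$$X^pY^qZ^r\longmapsto P_{i,p}\,P_{i+1,q}\,P_{i+2,r},$$
and put
$$\Theta_{\cM}:=D(\cM_1)\,D(\cM_2)\,D(\cM_3)\in K.$$

\begin{lemma}
\label{identity}
We have $\Theta_{\cB}=2^{3E}\,\Theta_{\cA}\ne0$.
\end{lemma}

\begin{proof}
Multiply the member of $\cM_i$ that comes from $X^pY^qZ^r$ by the scalar $\delta_i^p\delta_{i+1}^q\delta_{i+2}^r$. By Lemma~\ref{products}, the resulting list has leading forms $\cM(u_i,u_{i+1},u_{i+2})$. These form a basis by Lemma~\ref{two bases}, so (D2) applies. The three scalars attached to $X^pY^qZ^r$, for $i=1,2,3$, have product $(\delta_1\delta_2\delta_3)^{p+q+r}$. Therefore
$$(\delta_1\delta_2\delta_3)^T\,\Theta_{\cM}=\prod_{i=1}^3D\bigl(\cM(u_i,u_{i+1},u_{i+2})\bigr),$$
where $T=\sum_{n=0}^Nn(n+1)$ is the sum of the degrees of the monomials in $\cM$. This exponent is the same for $\cA$ and $\cB$, so it remains only to apply Lemma~\ref{two bases} to each factor on the right.
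\end{proof}

\begin{proof}[Proof of Theorem~\ref{degree bound}]
By Lemma~\ref{products}, every entry of the matrix defining $D(\cM_i)$ has $v$-adic absolute value at most $R_v^{6d\log N}$. Expanding the determinants, we get
$$\log\max\{|\Theta_{\cA}|_v,|\Theta_{\cB}|_v\}\le 3\epsilon_v\log M!+18dM\log N\cdot\log R_v.$$
Multiply by $n_v$ and sum over $v$. By Lemma~\ref{identity} and the product formula for $\Theta_{\cA}$, the left side sums to $h(2^{3E})=3E\log 2$. Also $\sum_vn_v\log R_v=\log9+3\eta$. Thus
$$E\log2\le\log M!+6dM\log N\cdot(\log 9+3\eta).$$
Since $N\ge4$, we have $M\le N^2$ and $\log M!\le 2N^2\log N$. Together with \eqref{E}, this gives
$$\frac{N}{\log N}\le\frac{24}{\log2}\bigl(2+6d\log9+18d\eta\bigr)\le 35\cdot18\,d\,(1+\eta),$$
which contradicts \eqref{choice of N}.
\end{proof}


\section{Proof of Theorem~\ref{main result}}
\label{sec:proof}

To pass from $\Qbar$ to $\C$ we use the following standard fact.

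\begin{prop}[{\cite[Proposition~5.23]{AM}}]
\label{extension}
Let $A_0\subseteq A$ be integral domains, with $A$ finitely generated as an $A_0$-algebra. There is a nonzero $g\in A_0$ such that every homomorphism $\phi$ from $A_0$ to an algebraically closed field with $\phi(g)\ne0$ extends to $A$.
\end{prop}

\begin{lemma}
\label{specialization}
Let $y_1,y_2,y_3\in\C$. There is a constant $\eta_0$ such that every finitely generated $\Q$-algebra $A\subset\C$ containing the $y_i$ admits a homomorphism $\phi:A\to\Qbar$ with $h\bigl(\phi(y_1),\phi(y_2),\phi(y_3)\bigr)\le\eta_0$.
\end{lemma}

\begin{proof}
Choose among the $y_i$ a transcendence basis $\bft$, possibly empty, of $\Q(y_1,y_2,y_3)$ over $\Q$. Choose nonzero polynomials $F_i\in\Z[\bft][Y]$ with $F_i(y_i)=0$, and let $C$ be the sum of the absolute values of all their integer coefficients. These choices do not depend on $A$.

Given $A$, take $g\in\Q[\bft]$ as in Proposition~\ref{extension}, with $A_0=\Q[\bft]$. As there are infinitely many roots of unity, there is a tuple $\boldsymbol{\zeta}$ of roots of unity at which $g$ and the leading coefficients of the $F_i$ are all nonzero. Extend $\bft\mapsto\boldsymbol{\zeta}$ to a homomorphism $\phi:A\to\Qbar$.

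Then $\phi(y_i)$ is a root of $F_i(\boldsymbol{\zeta},Y)$. The coefficients of this polynomial have absolute value at most $C^{\epsilon_v}$ at each place $v$ of $\Q(\boldsymbol{\zeta},\phi(y_i))$. If $p_i\ne0$ is its leading coefficient, then Cauchy's bound for the roots and its ultrametric analogue give
$$|p_i|_v\max\{1,|\phi(y_i)|_v\}\le(2C)^{\epsilon_v}.$$
By the product formula, $h(\phi(y_i))\le\log(2C)$. So we may take $\eta_0:=3\log(2C)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main result}]
Let $\eta_0$ be given by Lemma~\ref{specialization} for the numbers $c_1$, $c_2$ and $(c_1-c_2)^{-1}$. Fix $N\ge4$ with $N/\log N>630\,d\,(1+\eta_0)$. We claim that $\prep(c_1,c_2,c_3)$ lies on a curve of degree at most $N$.

If not, then by (D1) it contains points $\bl_1,\dots,\bl_M$ in general position. Let $\Delta\ne0$ be their determinant with respect to the basis of monomials in $a,b$. Let $A$ be the $\Q$-algebra generated by the $c_i$, the $(c_i-c_j)^{-1}$ for $i\neq j$, the coordinates of the $\bl_s$, and $\Delta^{-1}$. Let $\phi:A\to\Qbar$ be as in Lemma~\ref{specialization}.

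Since $\phi$ takes units to nonzero elements, the numbers $\phi(c_i)$ are distinct and the points $\phi(\bl_s)$ are in general position. Each relation $\bff_{\bl_s}^m(c_i)=\bff_{\bl_s}^n(c_i)$ is preserved by $\phi$, so all the $\phi(\bl_s)$ belong to $\prep(\phi(c_1),\phi(c_2),\phi(c_3))$. By our choice of $N$, Theorem~\ref{degree bound} applies to the $\phi(c_i)$ and places these $M$ points on a curve of degree at most $N$. This contradicts (D1), and the theorem follows.
\end{proof}


\end{document}
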